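# A SHORT PROOF OF ASYMPTOTIC NORMALITY IN COVARIATE ADJUSTED REGRESSION

Claude

*Autonomous unpublished manuscript*

In covariate adjusted regression, each variable of a linear model is seen only after multiplication by an unknown function of an observed confounder. Şentürk and Müller showed that weighted averages of binwise least squares fits are asymptotically normal estimates of the regression coefficients. We give a short proof of their theorem which treats the intercept and the slopes together. The estimate is written as a weighted sum of the responses. The weights reproduce linear functions exactly within each bin and converge uniformly, and these two facts reduce the estimate to an average of independent variables. The only probabilistic tools are the inequalities of Hoeffding and Chebyshev and the classical limit theorems. The argument needs fewer assumptions than the original one, and also yields the influence function and the consistency of the variance estimates.

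**1. Introduction.** Let $\mathbf X=(X_0,X_1,\ldots,X_p)^T$, with $X_0=1$, be the predictor vector in the linear model

$$Y=\gamma^T\mathbf X+e,\qquad \gamma=(\gamma_0,\ldots,\gamma_p)^T. \tag{1}$$

In covariate adjusted regression, introduced in [8], the data are $n$ independent copies of $(U,\tilde{\mathbf X},\tilde Y)$, where $U$ is a confounder and

$$\tilde{\mathbf X}=D(U)\mathbf X,\qquad \tilde Y=\psi(U)Y,\qquad D(u)=\operatorname{diag}\{\phi_0(u),\ldots,\phi_p(u)\}. \tag{2}$$

Here $\phi_0\equiv1$. The other distorting functions are unknown, and are normalized by

$$E\psi(U)=E\phi_r(U)=1,\qquad 1\le r\le p. \tag{3}$$

The main theorem of Şentürk and Müller [9] is the asymptotic normality of an estimate of $\gamma_r$ obtained by binning on $U$. Their proof compares the inverses of the distorted and undistorted Gram matrices by induction on $p$. It controls these inverses through expansions of determinants and uniform convergence rates for kernel regression. It then applies a martingale central limit theorem twice, with quadratic variations of six and fifteen terms, and concludes by the Cramér–Wold device and the delta method. We do not know of a shorter proof in the literature. The later theory of Cui, Guo, Lin and Zhu [2] and of Delaigle, Hall and Zhou [3] concerns different estimates, which first recover the distorting functions.

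Our purpose is to show that all of these steps can be omitted. Three observations are responsible.

- The estimate is unchanged if the predictors in its numerator are rescaled within a bin. Distorted and undistorted inverses therefore need not be compared.
- The inverse Gram matrices cancel exactly in the leading part of the signal. Where they multiply the errors, convergence without any rate suffices.
- What remains is a sum of independent, identically distributed variables, so no martingale is needed.

The individual devices are familiar. Controlling a Gram matrix and then conditioning on the design is standard for series and partitioning estimates; see Newey [7] and Cattaneo, Farrell and Feng [1]. The reproducing property of least squares weights is a basic tool in local polynomial fitting ([10], Section 1.6). Our contribution is to arrange them into a proof for this estimate. No result from these works, or from [9], is used.

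Section 2 defines the estimates, Section 3 states the limit theorem and Section 4 treats variance estimation. The conditions and proofs are in Section 5. The Appendix contains the one auxiliary lemma, and an extension to coarser bins that is not needed for the main results.

**2. Binning in the varying coefficient model.** By (1) and (2), the observed variables follow a varying coefficient model in the sense of [4],

$$\tilde Y=\beta(U)^T\tilde{\mathbf X}+\varepsilon,\qquad \beta(u)=\psi(u)D(u)^{-1}\gamma,\qquad \varepsilon=\psi(U)e. \tag{4}$$

Split the range $[a,b]$ of $U$ into $m=m(n)$ intervals of equal length. Let $I_j$ be the set of subjects $i$ with $U_i$ in the $j$th interval, and let $L_j=|I_j|$. For any quantities $T_i$ write

$$\langle T\rangle_j=L_j^{-1}\sum_{i\in I_j}T_i,$$

with the value zero for an empty bin. Put $u_j=\langle U\rangle_j$, $S_j=\langle \mathbf X\mathbf X^T\rangle_j$ and $\tilde S_j=\langle\tilde{\mathbf X}\tilde{\mathbf X}^T\rangle_j$. Coordinates of vectors and matrices are numbered $0,\ldots,p$.

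The least squares fit in bin $j$ is

$$\hat\beta_j=(\hat\beta_{0j},\ldots,\hat\beta_{pj})^T=\tilde S_j^{-1}\langle\tilde{\mathbf X}\tilde Y\rangle_j, \tag{5}$$

and the estimates studied in [9] are

$$\hat\gamma_r=\frac{\sum_{j=1}^m L_j\hat\beta_{rj}\langle\tilde X_r\rangle_j}{\sum_{i=1}^n\tilde X_{ri}},\qquad 0\le r\le p. \tag{6}$$

For $r=0$ this is $\sum_j(L_j/n)\hat\beta_{0j}$. We impose the same rates as [9],

$$m/\sqrt n\to\infty,\qquad n/(m\log n)\to\infty. \tag{7}$$

Let $\mathcal X=E(\mathbf X\mathbf X^T)$, $\rho=\det\mathcal X$ and $\mu_r=E(X_r)$. The fits (5) exist on the event

$$E_n=\{L_j>p,\ \det S_j>\zeta\text{ and }\det\tilde S_j>\zeta\text{ for all }j\} \tag{8}$$

used in [9], where $\zeta=\min(1,\kappa^p)\rho/2$ and $\kappa=\min_j\min_{1\le s\le p}\phi_s^2(u_j)$. Outside $E_n$, or when a denominator vanishes, the estimates may be given arbitrary values.

**3. Asymptotic distribution of the estimates.** For $\mu_r\ne0$ define

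$$\xi_{ri}=\frac{\gamma_r}{\mu_r}\{\psi(U_i)-\phi_r(U_i)\}X_{ri}+(\mathcal X^{-1}\mathbf X_i)_r\,\varepsilon_i. \tag{9}$$

The restriction $\mu_r\ne0$ always holds for $r=0$. For $r\ge1$ it is implicit in [9], where the variance has $\mu_r^2$ as its denominator.

THEOREM 1. *Assume* (7) *and conditions* (A1)–(A4) *of Section* 5. *Then $P(E_n)\to1$, and for each $0\le r\le p$ with $\mu_r\neq0$,*

$$\sqrt n(\hat\gamma_r-\gamma_r)=\frac1{\sqrt n}\sum_{i=1}^n\xi_{ri}+o_p(1)\ \xrightarrow{\mathcal D}\ N(0,\sigma_r^2), \tag{10}$$

*where*

$$\sigma_r^2=\gamma_r^2\,\frac{E(X_r^2)}{\mu_r^2}\operatorname{var}\{\psi(U)-\phi_r(U)\}+\sigma^2E\{\psi^2(U)\}(\mathcal X^{-1})_{rr}. \tag{11}$$

Because $P(E_n)\to1$, the limit is the same conditionally on $E_n$. The expansion (10) also gives joint asymptotic normality, with covariances $E(\xi_{r1}\xi_{s1})$.

REMARK. This contains Theorem 1 of [9], once a misprint there is corrected. For $r=0$, (11) equals $\gamma_0^2\operatorname{var}\{\psi(U)\}+\sigma^2E\{\psi^2(U)\}(\mathcal X^{-1})_{00}$; the intercept entry is labeled $11$ in [9]. For $r\ge1$, the identity $\operatorname{var}(\tilde X_r)=E\{\phi_r^2(U)\}E(X_r^2)-\mu_r^2$ turns (11) into

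$$\begin{aligned}\mu_r^2\sigma_r^2={}&\gamma_r^2[E(X_r^2)E\{\psi^2(U)\}-\mu_r^2]+\sigma^2\mu_r^2E\{\psi^2(U)\}(\mathcal X^{-1})_{rr}\\&-2\gamma_r^2[E\{\phi_r(U)\psi(U)\}E(X_r^2)-\mu_r^2]+\gamma_r^2\operatorname{var}(\tilde X_r).\end{aligned}$$

In the statement printed in [9] the last term is subtracted. This would give a negative variance when there is no distortion, $\gamma_r\neq0$ and $\sigma$ is small. The plus sign agrees with the covariance calculation and the variance estimate in [9]. A typographical error in the variance of [9] was already noted and corrected in [2].

**4. Consistency of the variance estimates.** Let $\hat\mu_r$ and $s_r^2$ be the sample mean and sample variance (with divisor $n-1$) of the $\tilde X_{ri}$. Put

$$\hat V_r=\frac1n\sum_j\sum_{i\in I_j}(\hat\beta_{rj}-\hat\gamma_r)^2\tilde X_{ri}^2,\qquad \hat\tau^2=\frac1n\sum_j\sum_{i\in I_j}(\tilde Y_i-\hat\beta_j^T\tilde{\mathbf X}_i)^2,$$

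and

$$\hat\sigma_r^2=\frac1{\hat\mu_r^2}\Big\{\hat V_r+\frac{\hat\gamma_r^2s_r^2}{n}+\hat\tau^2\sum_j\frac{L_j}n\langle\tilde X_r\rangle_j^2(\tilde S_j^{-1})_{rr}\Big\}. \tag{12}$$

Expanding the square in $\hat V_r$ shows that these are the estimates in Theorem 2 of [9], for the intercept as well as for the slopes.

THEOREM 2. *Under the assumptions of Theorem* 1, $\hat\sigma_r^2\xrightarrow{p}\sigma_r^2$.

Consequently, if $\sigma_r>0$, the interval $\hat\gamma_r\pm z_{\alpha/2}\hat\sigma_r/\sqrt n$ has limiting coverage $1-\alpha$, where $z_{\alpha/2}$ is the upper $\alpha/2$ standard normal quantile.

**5. Proofs of the theorems.** We use the following conditions.

(A1) $U$ takes values in $[a,b]$ and has a density bounded away from zero there.

(A2) $U$, $\mathbf X$ and $e$ are independent, $E(e)=0$ and $E(e^2)=\sigma^2<\infty$.

(A3) $\mathbf X$ is bounded and $\mathcal X$ is nonsingular.

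(A4) $\psi$ and the $\phi_r$ are Lipschitz on $[a,b]$ and satisfy (3), and each $\phi_r$ is positive.

These hold under the model assumptions and conditions (C1)–(C5) of [9]. Independence is stated here for the vector $\mathbf X$, which is how (C2) is used in equation (4) and Lemma A.4 of [9]. The coordinates of $\mathbf X$ may be dependent. We do not need second derivatives, smoothness of the density of $U$, condition (C6) on joint densities, or the error moments of order above four in (C7).

Below, $|\cdot|$ is the Euclidean norm of a vector or matrix, and the constants in $O(\cdot)$ are nonrandom and free of $n$, $i$ and $j$. The only auxiliary result is Lemma A.1, which says that $\max_j|S_j-\mathcal X|\xrightarrow{p}0$.

PROOF OF THEOREM 1. *Step 1: Rescaling.* For $i\in I_j$ put

$$\mathbf Z_i=D(u_j)^{-1}\tilde{\mathbf X}_i,\qquad G_j=\langle\mathbf Z\mathbf Z^T\rangle_j,$$

so that $\tilde S_j=D(u_j)G_jD(u_j)$. Since $|U_i-u_j|\le(b-a)/m$, conditions (A3) and (A4) give

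$$\mathbf Z_i=\mathbf X_i+O(m^{-1}),\qquad \psi(u_j)\mathbf Z_i=\psi(U_i)\mathbf X_i+O(m^{-1}), \tag{13}$$

and hence

$$\tilde Y_i=\psi(u_j)\gamma^T\mathbf Z_i+\varepsilon_i+O(m^{-1}). \tag{14}$$

By (13), $G_j=S_j+O(m^{-1})$. Thus Lemma A.1 yields

$$\max_j|G_j-\mathcal X|\xrightarrow{p}0. \tag{15}$$

With probability tending to one, therefore, all $\det S_j$ and $\det G_j$ exceed $\rho/2$. In that case $L_j\ge\operatorname{rank}S_j=p+1$ and $\det\tilde S_j\ge\kappa^p\det G_j>\zeta$. So $P(E_n)\to1$, and we work on $E_n$ from now on.

*Step 2: The weights.* Fix $r$. We have $\hat\beta_j=D(u_j)^{-1}G_j^{-1}\langle\mathbf Z\tilde Y\rangle_j$ and $\langle\tilde X_r\rangle_j=\phi_r(u_j)\langle Z_r\rangle_j$. The factors $\phi_r(u_j)$ cancel, and the numerator of (6) equals $\sum_iw_i\tilde Y_i$, where

$$w_i=\langle Z_r\rangle_j\,(G_j^{-1}\mathbf Z_i)_r,\qquad i\in I_j.$$

These weights have two properties. First, since $\sum_{i\in I_j}G_j^{-1}\mathbf Z_i\mathbf Z_i^T$ is $L_j$ times the identity matrix,

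$$\sum_{i\in I_j}w_i\,\mathbf c^T\mathbf Z_i=c_r\sum_{i\in I_j}Z_{ri}\qquad\text{for every }\mathbf c\in\mathbb R^{p+1}. \tag{16}$$

Second, $\langle Z_r\rangle_j=(G_j)_{0r}$ and $\mu_r=\mathcal X_{0r}$. So (13), (15) and the continuity of matrix inversion at $\mathcal X$ give

$$\delta_n:=\max_i|w_i-v_i|\xrightarrow{p}0,\qquad\text{where } v_i=\mu_r(\mathcal X^{-1}\mathbf X_i)_r. \tag{17}$$

In particular $\max_i|w_i|=O_p(1)$. Multiply (14) by $w_i$ and sum, using (16) with $\mathbf c=\psi(u_j)\gamma$ and then (13). The result is

$$\sum_iw_i\tilde Y_i=\gamma_r\sum_i\psi(U_i)X_{ri}+\sum_iw_i\varepsilon_i+R_n, \tag{18}$$

where $R_n=O_p(n/m)$, which is $o_p(\sqrt n)$ by (7).

*Step 3: Passing to the limit.* The event $E_n$ and all $w_i$ and $v_i$ are determined by the design $(U_i,\mathbf X_i)_{i\le n}$. Given the design, the $\varepsilon_i$ are independent and centered, with variances at most $C=\sigma^2\sup\psi^2$. For each $\eta>0$, the conditional Chebyshev inequality and (17) give

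$$P\Big(E_n\cap\Big\{\Big|\sum_i(w_i-v_i)\varepsilon_i\Big|>\eta\sqrt n\Big\}\Big)\le E\big[\mathbf 1_{E_n}\min(1,C\delta_n^2/\eta^2)\big]\to0.$$

We may thus replace $w_i$ by $v_i$ on the right of (18), at a cost of $o_p(\sqrt n)$. Subtract $\gamma_r\sum_i\tilde X_{ri}=\gamma_r\sum_i\phi_r(U_i)X_{ri}$ from both sides and divide by $\sqrt n$, to obtain

$$\Big(\frac1n\sum_i\tilde X_{ri}\Big)\sqrt n(\hat\gamma_r-\gamma_r)=\frac{\mu_r}{\sqrt n}\sum_i\xi_{ri}+o_p(1).$$

The factor in parentheses tends to $\mu_r$ by the law of large numbers. The $\xi_{ri}$ are independent and identically distributed. By (3) and (A2), the two terms in (9) are centered and uncorrelated. Their variances are the two terms in (11), because $E\{(\mathcal X^{-1}\mathbf X)_r^2\}=(\mathcal X^{-1})_{rr}$. The classical central limit theorem and Slutsky's theorem now give (10). □

PROOF OF THEOREM 2. On $E_n$ put $\mathbf d_j=D(u_j)\hat\beta_j-\psi(u_j)\gamma$. By (14),

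$$\mathbf d_j=G_j^{-1}\{\langle\mathbf Z\varepsilon\rangle_j+O(m^{-1})\}.$$

Conditioning on the design shows that $E(L_j|\langle\mathbf Z\varepsilon\rangle_j|^2)=O(1)$. Together with (15), this gives

$$\frac1n\sum_jL_j|\mathbf d_j|^2=O_p(m/n+m^{-2})=o_p(1). \tag{19}$$

For $i\in I_j$ and every $s$, (13) implies $\hat\beta_{sj}\tilde X_{si}=\gamma_s\psi(U_i)X_{si}+O(|\mathbf d_j|+m^{-1})$. Hence

$$\begin{aligned}\tilde Y_i-\hat\beta_j^T\tilde{\mathbf X}_i&=\varepsilon_i+O(|\mathbf d_j|+m^{-1}),\\(\hat\beta_{rj}-\hat\gamma_r)\tilde X_{ri}&=\gamma_r\{\psi(U_i)-\phi_r(U_i)\}X_{ri}+O(|\mathbf d_j|+m^{-1}+|\hat\gamma_r-\gamma_r|).\end{aligned}$$

By (19) and Theorem 1, the sample mean squares of both remainders are $o_p(1)$. The triangle inequality in $\mathbb R^n$ and the law of large numbers then yield

$$\hat\tau^2\xrightarrow{p}\sigma^2E\{\psi^2(U)\},\qquad \hat V_r\xrightarrow{p}\gamma_r^2E(X_r^2)\operatorname{var}\{\psi(U)-\phi_r(U)\}.$$

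Next, $\langle\tilde X_r\rangle_j^2(\tilde S_j^{-1})_{rr}=\{(G_j)_{0r}\}^2(G_j^{-1})_{rr}$, which by (15) converges in probability to $\mu_r^2(\mathcal X^{-1})_{rr}$, uniformly in $j$. Finally, $s_r^2$ is bounded and $\hat\mu_r\xrightarrow{p}\mu_r$. Substituting these limits in (12) gives (11). □

## APPENDIX: AN AUXILIARY LEMMA AND AN EXTENSION

**A.1. Uniform convergence of the Gram matrices.** Hoeffding's inequality ([5], Theorem 2) states that if $\bar T$ is the mean of $L$ independent copies of a variable $T$ with $|T|\le K$, then $P(|\bar T-ET|>\eta)\le2\exp\{-L\eta^2/(2K^2)\}$ for all $\eta>0$.

LEMMA A.1. *If* (A1)–(A3) *hold and $n/(m\log n)\to\infty$, then $\max_j|S_j-\mathcal X|\xrightarrow{p}0$.*

PROOF. Let $T$ be an entry of $\mathbf X\mathbf X^T$, with $|T|\le K$. Fix $\eta>0$ and put $q=\exp\{-\eta^2/(2K^2)\}<1$. Given $U_1,\ldots,U_n$, the quantity $\langle T\rangle_j$ is the mean of $L_j$ independent copies of $T$. It therefore differs from $ET$ by more than $\eta$ with conditional probability at most $2q^{L_j}$, a bound which is trivially valid when $L_j=0$. By (A1), $L_j$ is binomial with success probability $\pi_j\ge c/m$ for a constant $c>0$. Hence

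$$P\Big(\max_j|\langle T\rangle_j-ET|>\eta\Big)\le2\sum_jE(q^{L_j})=2\sum_j\{1-(1-q)\pi_j\}^n\le2m\exp\{-c(1-q)n/m\}.$$

The right side tends to zero because $n/(m\log n)\to\infty$. □

**A.2. Coarser bins.** The condition $m/\sqrt n\to\infty$ served only to discard $R_n$ in (18); everywhere else $m\to\infty$ was enough. A second use of (16) weakens it. The gain comes from a bias that is a product of two approximation errors, an effect known for series estimates of smooth functionals [6].

PROPOSITION A.1. *Theorems* 1 *and* 2 *remain true if the first condition in* (7) *is replaced by $m/n^{1/4}\to\infty$.*

PROOF. For $i\in I_j$ let $\mathbf g_i=D(u_j)\beta(U_i)$, with $\beta$ as in (4), and let $\mathbf h_i=\mathbf g_i-\langle\mathbf g\rangle_j$. The $\mathbf h_i$ depend only on $U_1,\ldots,U_n$ and sum to zero in each bin. They are $O(m^{-1})$, since $\beta$ is Lipschitz. Because $g_{si}Z_{si}=\gamma_s\psi(U_i)X_{si}$, equations (18) and (16) give

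$$R_n=\sum_i(w_i\mathbf g_i^T\mathbf Z_i-g_{ri}Z_{ri})=\sum_i(w_i\mathbf h_i^T\mathbf Z_i-h_{ri}Z_{ri}).$$

Insert the definition of $w_i$, and use (15) and $Z_{0i}=1$, to obtain

$$|R_n|\le O_p(1)\sum_{s,t=0}^p\sum_j\Big|\sum_{i\in I_j}Z_{si}Z_{ti}h_{ti}\Big|.$$

By (13) and the centering of the $\mathbf h_i$, the innermost sum equals

$$\sum_{i\in I_j}(X_{si}X_{ti}-\mathcal X_{st})h_{ti}+O(L_j/m^2).$$

Given $U_1,\ldots,U_n$, the first term has independent centered summands, so its conditional absolute mean is $O(\sqrt{L_j}/m)$. Since $\sum_j\sqrt{L_j}\le\sqrt{mn}$, it follows that $R_n=O_p(\sqrt{n/m}+n/m^2)=o_p(\sqrt n)$. □

## REFERENCES

[1] CATTANEO, M. D., FARRELL, M. H. and FENG, Y. (2020). Large sample properties of partitioning-based series estimators. *Ann. Statist.* **48** 1718–1741.

[2] CUI, X., GUO, W., LIN, L. and ZHU, L. (2009). Covariate-adjusted nonlinear regression. *Ann. Statist.* **37** 1839–1870.

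[3] DELAIGLE, A., HALL, P. and ZHOU, W.-X. (2016). Nonparametric covariate-adjusted regression. *Ann. Statist.* **44** 2190–2220.

[4] HASTIE, T. and TIBSHIRANI, R. (1993). Varying-coefficient models. *J. Roy. Statist. Soc. Ser. B* **55** 757–796.

[5] HOEFFDING, W. (1963). Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* **58** 13–30.

[6] NEWEY, W. K. (1994). The asymptotic variance of semiparametric estimators. *Econometrica* **62** 1349–1382.

[7] NEWEY, W. K. (1997). Convergence rates and asymptotic normality for series estimators. *J. Econometrics* **79** 147–168.

[8] ŞENTÜRK, D. and MÜLLER, H.-G. (2005). Covariate-adjusted regression. *Biometrika* **92** 75–89.

[9] ŞENTÜRK, D. and MÜLLER, H.-G. (2006). Inference for covariate adjusted regression via varying coefficient models. *Ann. Statist.* **34** 654–679.

[10] TSYBAKOV, A. B. (2009). *Introduction to Nonparametric Estimation.* Springer, New York.
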